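\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\err}{\mathsf{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}[1]{\begin{proof}See Section~\ref{#1}.\end{proof}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Minimax rates for semiparametric Gaussian copula classification}
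\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
This paper determines the minimax excess risk for classifying two $d$-dimensional distributions that share a Gaussian copula and differ in at most $s$ marginals. When these marginals have compactly supported $\beta$-H\"older densities, the copula is well conditioned, and the margin assumption holds with exponent $\alpha\in[0,1]$, our upper and lower bounds agree up to constants in the sample size $n$, in $d$, in $s$, and in the sparsity of the precision matrix. In fixed dimension the rate is $n^{-\beta(1+\alpha)/((2+\alpha)\beta+1+\alpha)}$. We also construct a polynomial-time rule that adapts to the margin and to the sparsity. Its risk bound improves that of Zhao and Wegkamp, and needs neither their exclusion set nor their conditions on signal strength. In their Gaussian example it lowers the rate from nearly $n^{-1/2}$ to $n^{-1}$, up to logarithmic factors.
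\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(X,Y)\in\RR^d\times\{0,1\}$ with $\PP(Y=1)=1/2$. Write $P_y$ and $p_y$ for the law and density of $X$ in class $y$, and put $\Lambda=\log(p_1/p_0)\in[-\infty,\infty]$. The Bayes rule is $\delta^*=\1\{\Lambda>0\}$. The excess risk of a rule $\wh\delta$ built from training data is
\begin{equation}\label{eq:risk}
\cE(\wh\delta)=\PP(\wh\delta(X)\ne Y)-\PP(\delta^*(X)\ne Y)=\frac12\,\EE\int|p_1-p_0|\,\1\{\wh\delta\ne\delta^*\}.
\end{equation}

We work in the model of Zhao and Wegkamp \cite{ZW}. Both classes have the Gaussian copula with correlation matrix $\Sigma=\Omega^{-1}$, and each class has its own marginal distribution functions $F_{i|y}$, with densities $f_{i|y}$. Thus the vector $z_y(X)$ of normal scores $z_{i|y}(X_i)=\Phi^{-1}(F_{i|y}(X_i))$ is $\cN(0,\Sigma)$ under $P_y$, and
\begin{equation}\label{eq:density}
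p_y(x)=|\Sigma|^{-1/2}\exp\Big\{-\frac12z_y^\top(\Omega-I)z_y\Big\}\prod_{i=1}^df_{i|y}(x_i).
\end{equation}
Where both densities are positive,
\begin{equation}\label{eq:ratio}
\Lambda=-\frac12(z_1-z_0)^\top(\Omega-I)(z_1+z_0)+\sum_{i=1}^d\log\frac{f_{i|1}}{f_{i|0}}.
\end{equation}
As in \cite{ZW}, the two terms are called the copula part and the naive Bayes part.

Most work on semiparametric discriminant analysis requires a single marginal transformation to make both classes Gaussian \cite{LJ,HZL,MZ,CZ}. The marginal density ratios are then determined by distribution functions and finitely many parameters, so no density has to be estimated. Class-specific marginals appear in the functional classifier of \cite{HR}. Risk bounds for additive classifiers are given in \cite{FANS,Abr}, but the copula part of \eqref{eq:ratio} is not additive. We know of no later improvement of the bound in \cite{ZW}, and of no lower bound for this model.

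\subsection{Limitations of the existing bound}

The main theorem of \cite{ZW} bounds the excess risk by the sum of two quantities. After tuning to the margin exponent $\alpha$, the first is of order $n^{-(1+\alpha)/(3+\alpha)}$, up to logarithmic and sparsity factors. The second is the probability of an exclusion set. This set contains the points where two marginal distribution functions are close but unequal, so its probability is not uniformly small over a smoothness class. It is evaluated only for a Gaussian model, where the total is nearly $n^{-1/2}$.

The exclusion set also contains points of low density, and this is where smoothness enters. If these points are charged a probability of the order of the density threshold used in \cite{ZW}, the best exponent for $\beta$-H\"older marginals becomes $\beta(1+\alpha)/((3+\alpha)\beta+2+\alpha)$. The theorem further requires that $d$ grow polynomially in $n$ and that the nonzero entries of $\Omega-I$ be large enough to detect.

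\subsection{Proposed research}

We remove the exclusion set and the last two requirements, and we show that the optimal exponent is
\[
\frac{\beta(1+\alpha)}{(2+\alpha)\beta+1+\alpha}.
\]
Theorem~\ref{thm:upper} gives the upper bound for a polynomial-time rule and every $\alpha\ge0$. Theorem~\ref{thm:lower} gives the lower bound for $\alpha\le\max(1,1/\beta)$, which covers every exponent that positive densities permit. For $\alpha\le1$ and well-conditioned copulas, Theorem~\ref{thm:minimax} determines the minimax risk in all the size parameters, logarithms included. Theorem~\ref{thm:gauss} gives a nearly parametric rate in the Gaussian example. The exponent above also occurs in \cite{BCDD}, under approximation assumptions on the Bayes set.

The proofs do not control $\Lambda$ pointwise. We estimate the marginal densities by a likelihood method with an added floor, and split each error into a Hellinger part and a total variation part. Both parts pass from the marginals to the joint law without a loss in the dimension. The rule then decides at the coarsest resolution at which the estimated sign is significant, an idea used for nearest neighbors in \cite{BDFM}.

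\subsection{Outline of the paper}

Section~\ref{sec:main} constructs the rule and states the results. Sections~\ref{sec:NB} and~\ref{sec:cop} study the naive Bayes part and the copula part. The proofs for these three sections are in Sections~\ref{sec:pf2}, \ref{sec:pf3} and~\ref{sec:pf4}.

\subsection{Conventions and notations}

We observe $2n$ independent copies $X^{y,j}$ of $X$ from each class, where $n\ge1024$ and $d\ge2$. Those with $j\le n$ form the \emph{main sample}. The rest of class $0$ is the \emph{score sample}. The rest of class $1$ is the \emph{calibration sample}, which is used only for Theorem~\ref{thm:minimax}. We put
\[
\lambda=\{\log(dn)/n\}^{1/2},\qquad \log_+=\max(\log,0).
\]
Positive constants $c,C$ may change between lines and depend only on the parameters $\alpha,\beta,L,M,C_0$ introduced below, unless stated otherwise.

For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum, $\|\cdot\|_{\max}$ is the largest absolute entry, and $|\cdot|_1$ is the sum of the absolute entries. The operator and Frobenius norms are $\|\cdot\|_\op$ and $\|\cdot\|_F$, and $\circ$ is the entrywise product. The rows of $A$ indexed by $T$ form $A_{T\cdot}$. The Hellinger distance is $H(f,g)=\|\sqrt f-\sqrt g\|_2$, and $F(B)$ is the mass that $F$ gives to a set $B$. Concavity of $\phi\circ\Phi^{-1}$ gives
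\begin{equation}\label{eq:quantile}
(\Phi^{-1})'(u)\le C/\min(u,1-u).
\end{equation}

\section{Construction and performance summary of the decision rule}\label{sec:main}

\subsection{Sparsity, smoothness and the margin}

Call the coordinates in $S=\{i:F_{i|0}\ne F_{i|1}\}$ \emph{active}. Fix $\alpha\ge0$, $\beta>0$ and $L,M,C_0\ge1$.

\begin{assumption}\label{ass:sparse}
We have $|S|\le s$, where $1\le s\le d$, and $\Omega_{S\cdot}$ has at most $m$ nonzero off-diagonal entries in total.
\end{assumption}

\begin{assumption}\label{ass:smooth}
Each active density $f=f_{i|y}$ satisfies $f\le L$ and $|f^{(l)}(x)-f^{(l)}(x')|\le L|x-x'|^{\beta-l}$ on $\RR$, where $l$ is the largest integer below $\beta$.
\end{assumption}

\begin{assumption}[The margin assumption; see \cite{AT,ZW}]\label{ass:margin}
For all $t>0$, $\PP(0<|\Lambda(X)|\le t)\le C_0t^\alpha$.
\end{assumption}

The densities of the inactive coordinates are arbitrary, and no density is assumed to be bounded below. We choose a radius $R\ge1$ and put
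\[
J=[-R,R],\qquad \eta=\sum_{i\in S}\PP(X_i\notin J).
\]

\subsection{Estimation of the naive Bayes part}\label{sec:estNB}

A \emph{level} is a power of two $t\in[n^{-1/2},1/32]$. The construction is carried out at each level, and we usually omit $t$ from the notation.

Divide $J$ into $N$ \emph{inner bins} of length $h=2R/N$. Together with the two outer half-lines they form a partition $\cB$ of $\RR$. Choose a floor $a$ and a finite set $\cG$ of bounded positive functions on $J$ such that every active density $f$ satisfies
\begin{equation}\label{eq:net}
\min_{g\in\cG}\sup_J|f-g|\le b:=\Big(\frac a{nh}\Big)^{1/2},\qquad\text{where } 0<a\le\frac1{nht^2}.
\end{equation}
Put
\[
D=N+2\log|\cG|+3\log(dn^2)+\log^2n,\qquad r=(D/n)^{1/2}.
\]
The \emph{H\"older tuning} is $N=\lceil R(nt)^{1/(\beta+1)}\rceil$ and $a=1/(nht^2)$. Appendix~\ref{app} gives a set $\cG$ for it with
\begin{equation}\label{eq:D}
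D\le C\{R(nt)^{1/(\beta+1)}+\log d\}.
\end{equation}

For each $i$ and $y$, let $\wh g_{i|y}$ maximize over $\cG$ the criterion
\[
\cL(g)=\sum_{j\le n}\1\{X_i^{y,j}\in J\}\log\{g(X_i^{y,j})+a\}+n\int_J\{a\log(g+a)-g\}.
\]
Let $\wh f_{i|y}$ be the density that gives each $B\in\cB$ the mass
\[
\frac{1+\#\{j\le n:X_i^{y,j}\in B\}}{n+N+2},
\]
and that is proportional to $\wh g_{i|y}$ on each inner bin and to $e^{-|x|}$ on each outer bin. We use two distances,
\[
H_a(f,g)^2=\int_J\big(\sqrt{f+a}-\sqrt{g+a}\big)^2,\qquad
H_\cB(f,g)^2=\sum_{B\in\cB}\Big\{\Big(\int_Bf\Big)^{1/2}-\Big(\int_Bg\Big)^{1/2}\Big\}^2.
\]

To select coordinates, let $\psi_i=(\wh g_{i|1}-\wh g_{i|0})/(\wh g_{i|0}+\wh g_{i|1}+2a)$ on $J$ and $\psi_i=0$ elsewhere. Put $U_j=\psi_i(X_i^{1,j})-\psi_i(X_i^{0,j})$. The set $T$ consists of the $i$ for which
\begin{equation}\label{eq:select}
H_\cB(\wh f_{i|0},\wh f_{i|1})>6r\qquad\text{or}\qquad\sum_{j\le n}U_j>\Big(2D\sum_{j\le n}U_j^2\Big)^{1/2}.
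\end{equation}

\subsection{Estimation of the copula part}

For $i\in T$, let $\wh z_{i|y}=\Phi^{-1}\circ\wh F_{i|y}$, where $\wh F_{i|y}$ is the distribution function of $\wh f_{i|y}$. For $i\notin T$, let $k$ be the number of observations in the score sample whose $i$th coordinate is at most $x_i$. We set $\wh z_{i|0}(x_i)=\wh z_{i|1}(x_i)=\EE Z_{(k+1)}$, where $Z_{(1)}\le\dots\le Z_{(n+1)}$ are the order statistics of $n+1$ independent standard normal variables.

Let $\wh\tau$ be the Kendall's tau matrix of the main sample of class $0$, and let $\wh\Sigma=\sin(\pi\wh\tau/2)$ entrywise. Recall that $\Sigma=\sin(\pi\tau/2)$ for $\tau=\EE\wh\tau$. We estimate $\Omega_{T\cdot}$ by a variant of the linear program of \cite{CLL}: $\wh\Theta\in\RR^{T\times d}$ minimizes $|\Theta|_1$ subject to
\begin{equation}\label{eq:LP}
\Theta_{TT}=\Theta_{TT}^\top,\qquad\|\Theta\|_\infty\le M,\qquad\|\Theta\wh\Sigma-I_{T\cdot}\|_{\max}\le6M\lambda.
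\end{equation}
If the program is infeasible we take $\wh\Theta=I_{T\cdot}$. The estimate of $\Lambda$ at level $t$ is
\begin{equation}\label{eq:Lhat}
\wh\Lambda_t=-\frac12(\wh z_1-\wh z_0)_T^\top(\wh\Theta-I_{T\cdot})(\wh z_1+\wh z_0)+\sum_{i\in T}\log\frac{\wh f_{i|1}}{\wh f_{i|0}}.
\end{equation}

\subsection{Performance of the decision rule, and discussion}

At a point $x$, take the largest level $t$ with $|\wh\Lambda_t(x)|>3t$, or the smallest level if there is none. The rule is $\wh\delta_n(x)=\1\{\wh\Lambda_t(x)>0\}$. It uses $\beta,L,M,R$, but not $\alpha,C_0,s,m$. It can be computed in time polynomial in $n,d,R$ if univariate integrals have unit cost; see Appendix~\ref{app}.

\subsubsection{Bound on the excess risk}

Define
\[
t_1=\Big\{\frac{(sR)^{1+1/\beta}}n\Big\}^{\frac\beta{(2+\alpha)\beta+1+\alpha}},\qquad
t_2=\Big(\frac{s\log d}n\Big)^{\frac1{2+\alpha}}.
\]
The number $t_1$ solves $t^{1+\alpha}=sR(nt)^{-\beta/(\beta+1)}$. Since $t_1\ge n^{-1/2}$, it follows that
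\begin{equation}\label{eq:absorb}
t_1^{2+\alpha}\ge s\,n^{1/(2\beta+2)}/n,\qquad\text{and hence}\qquad s\lambda^2\le C(t_1+t_2)^{2+\alpha}.
\end{equation}

\begin{theorem}\label{thm:upper}
Suppose that Assumptions~\ref{ass:sparse} and~\ref{ass:smooth} hold and that $\|\Omega\|_\infty\le M$. Let $\omega\in[1,s]$ be an upper bound on $\lambda_{\max}(\Sigma_{SS})$, and put $\sigma^2=\omega\min\{(s+m)\lambda^2,s\lambda\}$. With the H\"older tuning, for every level $t\ge\sigma$,
\begin{multline}\label{eq:oracle}
\cE(\wh\delta_n)\le\frac12\EE\big[|\Lambda(X)|\1\{|\Lambda(X)|\le20t\}\big]\\
+C\Big\{sR(nt)^{-\frac\beta{\beta+1}}+\frac{s(\log d+\omega\log n)}{nt}+\sigma e^{-ct/\sigma}+\eta\log n\Big\}.
\end{multline}
If Assumption~\ref{ass:margin} also holds, then
\begin{equation}\label{eq:upper}
\cE(\wh\delta_n)\le C\Big\{t_1+t_2+\Big(\frac{\omega s\log n}n\Big)^{\frac1{2+\alpha}}+\sigma\Big(1+\alpha\log_+\frac1\sigma\Big)\Big\}^{1+\alpha}+C\eta\log n.
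\end{equation}
\end{theorem}
\pf{pf:upper}

The bound on $\|\Omega\|_\infty$ is part of the hypotheses of \cite{ZW}, and the choice $\omega=s$ is always allowed. If $\eta=0$, $\omega=O(1)$ and $m=O(s)$, then \eqref{eq:absorb} reduces \eqref{eq:upper} to $C(t_1+t_2)^{1+\alpha}$. The next theorem shows that this is optimal.

\subsubsection{Minimax optimality}

Let $\mathcal P$ be the class of distributions that satisfy Assumptions~\ref{ass:sparse}--\ref{ass:margin}, have active marginals supported in $J$, and have all eigenvalues of $\Sigma$ in $[1/M,M]$. In the next two theorems, $M\ge2$ and $L$ exceeds a constant depending only on $\beta$.

\begin{theorem}\label{thm:lower}
If $0\le\alpha\le\max(1,1/\beta)$, then for every rule $\wh\delta$ there is a distribution in $\mathcal P$ with $\Sigma=I$ for which $\cE(\wh\delta)\ge c\min(1,t_1+t_2)^{1+\alpha}$.
\end{theorem}
\pf{pf:lower}

The lower bound grows with $R$, so some control of the tails of the active marginals is necessary. When $m$ is much larger than $s$, a third term appears.

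\begin{theorem}\label{thm:minimax}
Let $0\le\alpha\le1$ and $d\ge m^2$. Put $\varsigma=(m\log d/n)^{1/2}$ and $t_3=\varsigma\{1+\alpha\log_+(1/\varsigma)\}^{1/2}$, with $t_3=0$ if $m=0$. Then
\[
c\min(1,t_1+t_2+t_3)^{1+\alpha}\le\inf_{\wh\delta}\sup_{\mathcal P}\cE(\wh\delta)\le C\min(1,t_1+t_2+t_3)^{1+\alpha}.
\]
\end{theorem}
\pf{pf:minimax}

The three terms are the costs of estimating the active marginals, of finding them, and of estimating the copula. The restriction on $\alpha$ in Theorem~\ref{thm:lower} is explained by the following fact.

\begin{proposition}\label{prop:range}
Suppose that $S\ne\emptyset$, that Assumption~\ref{ass:smooth} holds, and that the active densities are positive on $\RR$. Then Assumption~\ref{ass:margin} fails for every $\alpha>\max(1,1/\beta)$.
\end{proposition}
\pf{pf:range}

Some questions remain open. Exponents $\alpha>\max(1,1/\beta)$ can occur when the densities vanish somewhere. Theorem~\ref{thm:upper} applies to them, but we do not claim that it is sharp there. We also do not determine the exact dependence on large $m$ when $\alpha>1$. Finally, the rule behind Theorem~\ref{thm:minimax} uses $\alpha,s,m$ and a combinatorial search.

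\subsection{Case study: analytic and Gaussian marginals}

Suppose that the active densities satisfy $\sup|f^{(l)}|\le L^{l+1}l!$ for all $l\ge0$. Gaussian densities with unit variance do so with $L=1$. The \emph{analytic tuning} is $N=\lceil2eLR\rceil$ and $a=b=1/(nh)$. Appendix~\ref{app} gives a set $\cG$ for it that consists of polynomials of degree at most $\log n$ on each inner bin, with $D\le C(R\log^2n+\log d)$. Nothing now depends on the level, so $\wh\delta_n=\1\{\wh\Lambda>0\}$ is a plug-in rule.

\begin{theorem}\label{thm:gauss}
Suppose that Assumption~\ref{ass:sparse} holds and $\|\Omega\|_\infty\le M$. Use the analytic tuning.
\begin{enumerate}
\item[(a)] Under the above bound on derivatives and Assumption~\ref{ass:margin}, Inequality~\eqref{eq:upper} holds with $t_1$ replaced by $(sR\log^2n/n)^{1/(2+\alpha)}$.
\item[(b)] Let $P_y=\cN(y\mu\1_S,\Sigma)$, where $\mu>0$ and $|S|=s$. With $L=1$ and $R=\log n$,
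\[
\cE(\wh\delta_n)\le C\,\frac{(m+\log^7n)\log(n)\log(dn)}n,
\]
where $C$ depends only on $s,\mu,M$.
\end{enumerate}
\end{theorem}
\pf{pf:gauss}

For exponentially decaying tails, $R$ may be taken of order $\log n$, and part (a) gives the exponent $(1+\alpha)/(2+\alpha)$ in place of $(1+\alpha)/(3+\alpha)$. Part (b) concerns the Gaussian model of \cite{ZW}, for which the rate obtained there is nearly $n^{-1/2}$.

\section{Detailed study of the naive Bayes part}\label{sec:NB}

\subsection{Estimation and selection of the marginals}

We do not try to recover $S$. It is enough that the two marginals of each missed coordinate are close.

\begin{lemma}\label{lem:event}
Under \eqref{eq:net}, with probability at least $1-C/n$ the following hold at all levels.
\begin{enumerate}
\item[(i)] $T\subset S$.
\item[(ii)] $H_a(f_{i|y},\wh g_{i|y})\le r$ and $H_\cB(f_{i|y},\wh f_{i|y})\le3r$ for $i\in S$ and $y\in\{0,1\}$.
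\item[(iii)] $H_a(f_{i|0},f_{i|1})+H_\cB(f_{i|0},f_{i|1})\le Cr$ for $i\in S\setminus T$.
\end{enumerate}
\end{lemma}
\pf{pf:event}

\subsection{Splitting the error}

Because of the floor, these bounds do not control the Hellinger distance. They do so after a modification that is small in total variation.

\begin{lemma}\label{lem:split}
Let $f,f'$ be probability densities and let $g\ge0$. Suppose that on each inner bin $B$, both $f'$ and $g$ are multiples of one probability density $u_B$. If $H_a(f,g)+H_\cB(f,f')\le Cr$, then there is a probability density $\bar f$ with $H(\bar f,f')\le Cr$ and
\[
\|f-\bar f\|_1+\int f\min\{1,|\Phi^{-1}(F)-\Phi^{-1}(\bar F)|\}\le C\Big\{\frac D{nt}+F(J^c)\Big\}.
\]
\end{lemma}
\pf{pf:split}

\section{Detailed study of the copula part}\label{sec:cop}

\subsection{A divergence suited to the margin}

For nonnegative functions $p,q$ and $0<t\le1$, let
\[
K_t(p,q)=\int(|p-q|-tp)_+.
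\]
This quantity is nonincreasing in $t$ and ignores relative errors below $t$. It satisfies
\begin{equation}\label{eq:K}
K_t(p,q)\le\min\{\|p-q\|_1,\,2H(p,q)^2/t\},\qquad K_{3t}(p,q')\le2K_t(p,q)+K_t(q,q').
\end{equation}
The Hellinger bound follows from $|p-q|\le tp+(1+1/t)(\sqrt p-\sqrt q)^2$. For the second inequality, $|p-q|\le tp+A$ and $|q-q'|\le tq+A'$ imply $|p-q'|\le3tp+2A+A'$.

\begin{lemma}\label{lem:rule}
Take any finite set of levels $t\le1/32$, finite functions $\wh\Lambda_t$, and nonnegative functions with $\wh p_{1,t}=e^{\wh\Lambda_t}\wh p_{0,t}$. Let $\wh\delta$ be formed from the $\wh\Lambda_t$ in the same way as $\wh\delta_n$. For each level $t$,
\[
\int|p_1-p_0|\1\{\wh\delta\ne\delta^*,\ |\Lambda|>20t\}\le3\sum_{t'\ge t}\sum_yK_{t'}(p_y,\wh p_{y,t'}).
\]
\end{lemma}
\pf{pf:rule}

With a single level, the lemma applies to the plug-in rule.

\subsection{Changing the marginals}

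\begin{lemma}\label{lem:stable}
Let $p,q$ have the same Gaussian copula, with $\lambda_{\max}(\Omega)\le M$, and marginal densities $f_i,g_i$. Then
\begin{align}
H(p,q)^2&\le4M\sum_iH(f_i,g_i)^2,\label{eq:stabH}\\
\|p-q\|_1&\le\sum_i\Big[\|f_i-g_i\|_1+\int f_i\min\{2,\sqrt M|\Phi^{-1}(F_i)-\Phi^{-1}(G_i)|\}\Big].\label{eq:stabTV}
\end{align}
\end{lemma}
\pf{pf:stable}

For the rest of this section we condition on the main sample and work on the event of Lemma~\ref{lem:event}. Let $Q_y$, with density $q_y$, have the true copula, the marginals $\wh f_{i|y}$ for $i\in T$, and the marginals $f_{i|0}$ for $i\notin T$.

Apply Lemma~\ref{lem:split} to $f=f_{i|y}$, with $(f',g)=(\wh f_{i|y},\wh g_{i|y})$ for $i\in T$ and with $f'=g=f_{i|0}$ for $i\in S\setminus T$. Let $\bar p$ be obtained from $p_y$ by substituting the resulting marginals $\bar f$. Lemma~\ref{lem:stable} bounds $\|p_y-\bar p\|_1$ by $C\{sD/(nt)+\eta\}$ and $H(\bar p,q_y)^2$ by $CsD/n$. By \eqref{eq:K},
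\begin{equation}\label{eq:PQ}
K_{t/3}(p_y,q_y)\le C\{sD/(nt)+\eta\}.
\end{equation}

\subsection{Changing the scores and the precision matrix}

Let $\bar z_y$ be the vector of normal scores of $Q_y$. It equals $\wh z_y$ on $T$ and $z_0$ on $T^c$. Put $\Delta=(\bar z_1-\bar z_0)_T$ and $\err=(\wh z_0-z_0)_{T^c}$.

\begin{lemma}\label{lem:score}
Under $X\sim Q_y$ and the law of the score sample, $\EE\err_j^2\le C\log n/n$ for $j\notin T$. If $\lambda_{\max}(\Sigma)\le M$, then also $\|\EE\,\err\err^\top\|_\op\le C\log n/n$.
\end{lemma}
\pf{pf:score}

For $\Theta\in\RR^{T\times d}$, define
\[
\Lambda^\Theta=-\frac12\Delta^\top(\Theta-I_{T\cdot})(\bar z_0+\bar z_1)+\sum_{i\in T}\log\frac{\wh f_{i|1}}{\wh f_{i|0}}.
\]
By \eqref{eq:ratio}, $\Lambda_Q:=\log(q_1/q_0)$ equals $\Lambda^\Theta$ at $\Theta=\Omega_{T\cdot}$. Put $\Gamma=(\Omega_{TT})^{-1}$, so that $\Gamma\preceq\Sigma_{TT}$. Decompose
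\[
\bar z_y=z^\circ+(\varepsilon_y,0),\qquad z^\circ=(-\Gamma\Omega_{TT^c}z_{0,T^c},\ z_{0,T^c}).
\]
The vector $z^\circ$ depends only on $x_{T^c}$, and $\Delta=\varepsilon_1-\varepsilon_0$. Under $Q_y$, the vector $\varepsilon_y$ is $\cN(0,\Gamma)$ and independent of $X_{T^c}$.

Let $\Xi\in\RR^{T\times d}$ have a symmetric block $\Xi_{TT}$, and put $\zeta=\wh\Theta_{TT^c}\err$. Define
\[
\xi_y=-\varepsilon_y^\top\Xi z^\circ-\tfrac12\{\varepsilon_y^\top\Xi_{TT}\varepsilon_y-\tr(\Xi_{TT}\Gamma)\},\qquad
\wh p_y=q_y\,e^{\xi_y-\varepsilon_y^\top\zeta}\,\1\{\zeta^\top\Gamma\zeta\le1\}.
\]
Expanding gives $\Lambda^{\wh\Theta}-\Lambda^{\wh\Theta-\Xi}=\xi_1-\xi_0$ and $\wh\Lambda_t=\Lambda^{\wh\Theta}-\Delta^\top\zeta$. Therefore
\begin{equation}\label{eq:phat}
\wh p_1=\wh p_0\exp\big(\wh\Lambda_t+\Lambda_Q-\Lambda^{\wh\Theta-\Xi}\big).
\end{equation}
In particular, $\wh p_1=e^{\wh\Lambda_t}\wh p_0$ when $\Xi=\wh\Theta-\Omega_{T\cdot}$.

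\begin{lemma}\label{lem:tilt}
For $0<v\le1$,
\[
K_{v/3}(q_y,\wh p_y)\le\frac Cv\int\zeta^\top\Gamma\zeta\,dQ_y+2\int_{v/20}^\infty e^{2u}\,Q_y(|\xi_y|>u)\,du.
\]
If $\|\Gamma\|_\op\tr(\Xi\Sigma\Xi^\top)\le C\sigma^2$ with $\sigma$ below a small constant, the last term is at most $C\sigma e^{-cv/\sigma}$.
\end{lemma}
\pf{pf:tilt}

\subsection{Estimation of $\Omega_{T\cdot}$}

\begin{lemma}\label{lem:LP}
Suppose that Assumption~\ref{ass:sparse} holds and $\|\Omega\|_\infty\le M$. With probability at least $1-1/n$, for every $T\subset S$ the program \eqref{eq:LP} is feasible and $\Xi=\wh\Theta-\Omega_{T\cdot}$ satisfies $\tr(\Xi\Sigma\Xi^\top)\le C\min\{(s+m)\lambda^2,s\lambda\}$.
\end{lemma}
\pf{pf:LP}

The exact logarithm in Theorem~\ref{thm:minimax} needs a second estimator. For a subspace $\cV\subset\RR^d$, let $\Omega^\cV$ be obtained by projecting each row of $\Omega_{T\cdot}$ onto $\cV$ in the inner product $u^\top\Sigma v$.

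\begin{lemma}\label{lem:calib}
Suppose that Assumption~\ref{ass:sparse} holds, that the eigenvalues of $\Sigma$ lie in $[1/M,M]$, and that $\sigma=(s+m)^{1/2}\lambda$ is below a small constant. From the main and calibration samples one can construct a subspace $\cV$ containing the coordinate vectors indexed by $T$, and a matrix $\wh\Theta$. The blocks $\wh\Theta_{TT}$ and $\Omega^\cV_{TT}$ are symmetric, and with probability at least $1-C/n$,
\[
\|\Omega^\cV-\Omega_{T\cdot}\|_F+\|\wh\Theta-\Omega^\cV\|_F\le C\sigma,\qquad
\|\wh\Theta-\Omega^\cV\|_\op\le\nu:=C(\sqrt s\,\lambda+\sigma^2).
\]
\end{lemma}
\pf{pf:calib}

\section{Proofs for Section~\ref{sec:main}}\label{sec:pf2}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

We may assume that $\sigma$ is below a small constant, since \eqref{eq:oracle} is trivial otherwise. Work on the events of Lemmas~\ref{lem:event} and~\ref{lem:LP}, whose complements contribute $C/n$. At each level take $\Xi=\wh\Theta-\Omega_{T\cdot}$.

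The rows of $\wh\Theta$ have $\ell_1$ norm at most $M$ and do not depend on the score sample. By Minkowski's inequality and Lemma~\ref{lem:score}, $\int\zeta^\top\Gamma\zeta\,dQ_y$ has expectation at most $C\omega s\log n/n$. Combining \eqref{eq:K}, \eqref{eq:PQ} and Lemma~\ref{lem:tilt}, and averaging over the score sample, we get
\begin{equation}\label{eq:level}
\EE K_t(p_y,\wh p_y)\le C\Big\{\frac{s(D+\omega\log n)}{nt}+\sigma e^{-ct/\sigma}+\eta\Big\}.
\end{equation}

Insert \eqref{eq:D} and sum over the levels above $t\ge\sigma$. All terms except $\eta$ decay at least geometrically, and there are at most $C\log n$ levels. By Lemma~\ref{lem:rule}, this bounds the contribution of $\{|\Lambda|>20t\}$ to \eqref{eq:risk}. On the remaining set use
\[
|p_1-p_0|=(p_0+p_1)\tanh(|\Lambda|/2)\le(p_0+p_1)|\Lambda|/2.
\]
This proves \eqref{eq:oracle}.

Let $t_*\ge n^{-1/2}$ be the expression in braces in \eqref{eq:upper}. For a large constant $C_1$, choose a level $t\in[C_1t_*,2C_1t_*]$. If there is none, then $t_*\ge c$ and \eqref{eq:upper} is trivial. Otherwise $\sigma e^{-ct/\sigma}\le\sigma^{1+\alpha}$, and every term of \eqref{eq:oracle} other than $\eta\log n$ is at most $Ct^{1+\alpha}$. \qed

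\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}

The minimax risk is nonincreasing in $n$, and $t_1,t_2$ change by bounded factors when $n$ doubles. So we may assume that $n$ is large and $t_1,t_2\le1$. Fix $C^\infty$ densities $f^-,f^\circ,f^+$ whose supports are disjoint subintervals of $[-1,0)$, in this order from left to right. All coordinates are independent within each class, and $c_1$ is a small constant.

\subsubsection{The term $t_1$}

Put
\[
\epsilon=c_1t_1,\qquad w=c_1\epsilon^\alpha/s,\qquad h_0=(w\epsilon/R)^{1/\beta},\qquad N=\lfloor R/(3h_0)\rfloor,\qquad h=R/(3N).
\]
Then $h_0\le h\le2h_0$. Let $\chi$ be a $C^\infty$ density supported in $[0,1]$, symmetric about $1/2$, and a positive constant on $[1/3,2/3]$. Put $\chi_R=\chi(\cdot/R)/R$.

Let $\varphi_0$ be even, smooth and supported in $(-1/8,1/8)$, with $\varphi_0(0)>0$ and $|\varphi_0|,|\varphi_0'|\le1/10$. Put $\varphi(z)=\varphi_0(z-1/4)-\varphi_0(z-3/4)$ and $\gamma=\min(1,\beta)$. For signs $\theta_{ij}$, define
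\[
W_i(z)=\sin(4\pi z)+\sum_{j=N}^{2N-1}\theta_{ij}\varphi(z-j),\qquad V_i=\sgn(W_i)|W_i|^\gamma.
\]
The function $V_i$ has bounded $\beta$-H\"older norm. It is odd about the midpoint of each cell $[j,j+1]$, and $\sin(4\pi z)$ is odd about $3N/2$. Hence $\int\chi_R(x)V_i(x/h)\,dx=0$. Where $|\sin(4\pi z)|\le0.6$ we have $|W_i'|\ge3$. Consequently $\{|V_i|\le v\}$ has measure at most $Cv^{1/\gamma}$ in each cell.

Suppose that $s\ge2$. For $i<s$, set
\[
f_{i|0}=(1-w)f^\circ+w\chi_R,\qquad f_{i|1}=(1-9w)f^\circ+9w\chi_R\{1+\epsilon V_i(\cdot/h)\}.
\]
Put $\kappa=(1-9w)/(1-w)$ and $A=9\kappa^{s-2}\in[8,9]$. For coordinate $s$, set
\[
f_{s|0}=\frac{Af^-+f^+}{1+A},\qquad f_{s|1}=\frac{f^-+Af^+}{1+A}.
\]
The other coordinates have density $f^\circ$ in both classes. Assumption~\ref{ass:smooth} holds because $w\epsilon\le Rh^\beta$.

Call $i<s$ \emph{rare} if $x_i\ge0$. With no rare coordinate, $p_1/p_0=\kappa^{s-1}A^{\pm1}$. With $k\ge2$ rare coordinates, $p_1/p_0\ge9^{k-1}(1-2\epsilon)^k$. With exactly one rare coordinate $i$, the ratio is $1+\epsilon V_i(x_i/h)$ if $x_s$ lies in the support of $f^-$, and $A^2$ times this otherwise. So $|\Lambda|\le1$ only if exactly one coordinate is rare and $x_s$ lies in the support of $f^-$. For $v\le1$ it follows that
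\[
\PP(0<|\Lambda|\le v)\le Csw\min\{1,(v/\epsilon)^{1/\gamma}\}\le v^\alpha,
\]
since $\alpha\le1/\gamma$. For $s=1$, use only the coordinate $i=1$, with $9$ replaced by $1$. The same bound holds.

There is a constant $c$ such that $\theta_{ij}V_i(z)\ge c$ for $|z-j-1/4|\le c$. Let $E_{ij}$ be the set where $x_i/h$ lies in this interval, no other coordinate is rare, and, if $s\ge2$, $x_s$ lies in the support of $f^-$. These sets are disjoint and $P_0(E_{ij})\ge cw/N$. On $E_{ij}$ we have $\theta_{ij}(p_1-p_0)\ge c\epsilon p_0$, and $p_0$ does not depend on the signs.

Flipping one sign moves the law of the training data by a squared Hellinger distance of at most
\[
Cnw\epsilon^2h/R\le Cn\epsilon(w\epsilon/R)^{1+1/\beta}\le Cc_1,
\]
by the definition of $t_1$. Thus, under uniform random signs, any guess of $\theta_{ij}$ errs with probability at least $1/4$. Apply this to the guess $2\wh\delta(x)-1$ for each $x\in E_{ij}$ and sum, as in Assouad's lemma \cite{Tsy}. The average excess risk is at least $c\epsilon sw\ge ct_1^{1+\alpha}$.

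\subsubsection{The term $t_2$}

If $d\le n^5$, then $t_2\le Ct_1$ by \eqref{eq:absorb}. So let $d>n^5$. Since $s\le n$, we can form $s$ disjoint blocks of $k=\lfloor d/s\rfloor\ge d^{4/5}/2$ coordinates. Put $\epsilon=c_1t_2$ and $w=c_1\epsilon^\alpha/s$. Then $nw\epsilon^2=c_1^{3+\alpha}\log d$ and $1/w\le Cn$.

Give the inactive coordinates the density $f=(1-w)f^\circ+w(f^-+f^+)/2$. In each block choose one active coordinate uniformly at random, with density $f+(2y-1)w\epsilon(f^+-f^-)/2$ in class $y$. Then $\Lambda$ is an integer multiple of $\log\{(1+\epsilon)/(1-\epsilon)\}\ge\epsilon$, and $\PP(\Lambda\ne0)\le sw\le\epsilon^\alpha$. So the margin assumption holds.

Fix a block. Let $E^\pm$ be the event that its active coordinate in the test point $X$ falls in the support of $f^\pm$, while all other active coordinates fall in the support of $f^\circ$. Each event has probability $w(1-w)^{s-1}/2\ge w/4$. On these events $|p_1-p_0|=\epsilon(p_0+p_1)$, and the Bayes decisions are opposite.

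Consider the joint law of the training data and $X$ given $E^\pm$. The blocks are independent, and the other blocks have the same law under both events. Within the fixed block the law is a uniform mixture of $k$ product measures. Its $\chi^2$ divergence from the law under which every entry has density $f$ is at most
\[
k^{-1}(1+w\epsilon^2)^{4n}\,(2/w)\le Cd^{-2/5}.
\]
Hence the two conditional probabilities of disagreeing with the Bayes rule sum to at least $1/2$. The events for different blocks are disjoint, so the average excess risk is at least $csw\epsilon\ge ct_2^{1+\alpha}$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{pf:minimax}

\subsubsection{The lower bound}

By Theorem~\ref{thm:lower}, only $t_3$ remains. If $d$ is bounded, then so is $m$, and $t_3\le Ct_1$. So assume that $m\ge1$ and that $d$ is large. Choose a small constant $c_2$ and then a small constant $c_1$, and put
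\[
\rho=c_1\min(1,\varsigma),\qquad\epsilon=\rho\{1+\alpha\log(1/\rho)\}^{1/2},\qquad w=c_2\epsilon^\alpha.
\]
Since $\epsilon\le\rho^{3/4}$, we have $\Phi^{-1}(1-w)^2\ge\frac43\log(1/w)\ge(\epsilon/\rho)^2$.

Only the first coordinate is active, with
\[
f_{1|0}=(1-w)f^-+wf^\circ,\qquad f_{1|1}=wf^\circ+(1-w)f^+.
\]
The vector $X_{-1}$ of the other coordinates is $\cN(0,I)$, and its covariance with the normal score of $X_1$ is a vector $\theta$ of length $\rho$ with $m$ nonzero entries. The eigenvalues of $\Sigma$ lie in $[1-\rho,1+\rho]$. The first row of $\Omega$ is proportional to $(1,-\theta^\top)$, so Assumption~\ref{ass:sparse} holds.

Off the support of $f^\circ$ we have $|\Lambda|=\infty$. On it, $z_{1|0}\ge\epsilon/\rho$ and $z_{1|1}\le-\epsilon/\rho$. Put $V_\theta=\theta^\top X_{-1}/\rho$. Given $X_1$ and $Y=y$, this variable is $\cN(\rho z_{1|y},1-\rho^2)$, and the component of $X_{-1}$ orthogonal to $\theta$ is an independent standard Gaussian vector. Hence
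\[
\Lambda=\frac{\rho(z_{1|1}-z_{1|0})}{1-\rho^2}\Big\{V_\theta-\frac\rho2(z_{1|0}+z_{1|1})\Big\}.
\]
The slope has modulus at least $2\epsilon$. Therefore $\PP(|\Lambda|\le v)\le w\min(1,v/\epsilon)\le v^\alpha$.

Form $m$ blocks of $k=\lfloor(d-1)/m\rfloor\ge\sqrt d/2$ inactive coordinates, and let $\theta$ have one entry $\rho/\sqrt m$ in each block. A greedy packing gives at least $k^m/(2^mk^{m/2})\ge d^{m/5}$ such vectors with pairwise inner products in $[0,\rho^2/2]$.

For two of them, consider the set where $X_1$ lies between the quartiles of $f^\circ$, $V_\theta\in[1,2]$ and $V_{\theta'}\in[-2,-1]$. There $\rho|z_{1|y}|\le\rho\{2\log(4/w)\}^{1/2}\le1/4$. So the two log density ratios have opposite signs and modulus at least $\epsilon$. All four class densities are at least $cw$ times the density of $f^\circ\otimes\cN(0,I)$, which gives the set mass at least $c$. The excess risks of any fixed rule under $\theta$ and $\theta'$ thus sum to at least $cw\epsilon$.

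The Kullback--Leibler divergence between the two training laws is at most
\[
\frac{2n\|\theta-\theta'\|_2^2}{1-\rho^2}\le6c_1^2m\log d.
\]
Fano's lemma \cite{Tsy} gives the lower bound $cw\epsilon\ge c\min(1,t_3)^{1+\alpha}$.

\subsubsection{The upper bound: preliminary reductions}

Put $t_*=t_1+t_2+t_3$, which we may assume to be small. Let $\sigma,\nu$ be as in Lemma~\ref{lem:calib}. If $m\le n^{1/(4\beta+4)}$, then $m\log n/n\le Ct_1^{2+\alpha}$ by \eqref{eq:absorb}. Otherwise $\log n\le C\log d$. In both cases $\sigma^2\le C\{(t_1+t_2)^{2+\alpha}+\varsigma^2\}$. It follows that $\sigma\le Ct_*$, and that for $\alpha>0$,
\begin{equation}\label{eq:scales}
\sigma\{\log(1/\sigma)\}^{1/2}+\nu\log(1/\nu)\le Ct_*.
\end{equation}

Take one level $t\in[C_1t_*,2C_1t_*]$ with $C_1$ large. Use the H\"older tuning and the matrix $\wh\Theta$ of Lemma~\ref{lem:calib} in \eqref{eq:Lhat}, and let $\wh\delta=\1\{\wh\Lambda_t>0\}$. Work on the events of Lemmas~\ref{lem:event} and~\ref{lem:calib}, and average over the score sample.

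Since $\|\wh\Theta\|_F^2\le Cs$, the second part of Lemma~\ref{lem:score} bounds the expectation of $\int\zeta^\top\Gamma\zeta\,dQ_y$ by $Cs\log n/n\le Ct^{2+\alpha}$. By \eqref{eq:PQ}, $K_{t/3}(p_y,q_y)\le Ct^{1+\alpha}$. Lemma~\ref{lem:tilt} with $\Xi=\wh\Theta-\Omega_{T\cdot}$ and \eqref{eq:K} now give
\[
\EE K_v(p_y,\wh p_y)\le C(t^{1+\alpha}+\sigma e^{-cv/\sigma}),\qquad t\le v\le1/32.
\]
For $\alpha=0$, Lemma~\ref{lem:rule} at the single level $v=t$ finishes the proof. For $\alpha>0$, the same lemma at $v=1/32$ shows that $\{|\Lambda|>1\}$ contributes at most $Ct^{1+\alpha}$ to \eqref{eq:risk}. For any constant $C_2$, so does $\{|\Lambda|<C_2t\}$, by the margin assumption.

\subsubsection{The upper bound: the range $C_2t\le|\Lambda|\le1$}

Redefine $\wh p_y$ using $\Xi=\wh\Theta-\Omega^\cV$, and write $\Lambda^\cV$ for $\Lambda^\Theta$ at $\Theta=\Omega^\cV$. Under $Q_y$, the variable $\xi_y$ is a centered quadratic form in a standard Gaussian vector. Its matrix has Frobenius norm at most $C\sigma$ and operator norm at most $C\nu$. The Hanson--Wright inequality \cite{RV} gives
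\[
Q_y(|\xi_y|>u)\le2\exp\{-c\min(u^2/\sigma^2,u/\nu)\}.
\]
By \eqref{eq:scales}, the last term in Lemma~\ref{lem:tilt} at $v=t$ is at most $Ct^2$. Therefore the functions
\[
A_1=\sum_y(|p_y-q_y|-tp_y)_+,\qquad A_2=\sum_y(|q_y-\wh p_y|-tq_y)_+
\]
have expected integrals at most $Ct^{1+\alpha}$.

Take $C_2$ large and $c_2$ small. The points of the present range with $A_1+A_2>c_2|\Lambda|\min(p_0,p_1)$ contribute at most $C\int(A_1+A_2)$. At the other points, the ratios $q_y/p_y$ and $\wh p_y/q_y$ are within $|\Lambda|/100$ of one. By \eqref{eq:phat},
\[
|\Lambda_Q-\Lambda|\le|\Lambda|/20,\qquad|\wh\Lambda_t-\Lambda^\cV|\le|\Lambda|/20.
\]
A mistake at such a point thus places it, for a power of two $v\in[C_2t/3,1]$, in the set
\[
B_v=\{v\le\Lambda_Q<2v,\ \Lambda^\cV\le v/4\}\cup\{v\le-\Lambda_Q<2v,\ -\Lambda^\cV\le v/4\}.
\]
Moreover $|p_1-p_0|\le Cv\min(q_0,q_1)$ there.

Put $\Xi_\perp=\Omega^\cV-\Omega_{T\cdot}$ and $\varkappa^2=\Delta^\top\Xi_\perp\Sigma\Xi_\perp^\top\Delta$. The rows of $\Xi_\perp$ are $\Sigma$-orthogonal to $\cV$, so
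\[
(\Xi_\perp)_{TT}=\Xi_\perp\Sigma(\Omega_{T\cdot})^\top=-\Xi_\perp\Sigma\Xi_\perp^\top,\qquad
\Lambda_Q=\Lambda^\cV+\Delta^\top\Xi_\perp\bar z_0-\varkappa^2/2.
\]
Let $\mathcal F$ be generated by the variables $u^\top\bar z_0$, $u\in\cV$. These determine $X_T$, hence $\Delta$, $\varkappa$ and $\Lambda^\cV$. Under $Q_0$ they are independent of $\Xi_\perp\bar z_0$. So the conditional law of $\Lambda_Q$ given $\mathcal F$ is $\cN(\Lambda^\cV-\varkappa^2/2,\varkappa^2)$.

A Gaussian density with mean at most $v/2$ and variance at most $t^2$ decreases by a factor of at least $e^{v^2/(8t^2)}$ from $u\ge v/2$ to $u+v/2$. Applying this to $\pm\Lambda_Q$ gives
\begin{equation}\label{eq:shift}
Q_0(B_v\cap\{\varkappa\le t\})\le e^{-v^2/(8t^2)}\,Q_0(v/2\le|\Lambda_Q|\le3v/2).
\end{equation}
At a point of the last set, either $A_1>c_2v\min(q_0,q_1)$, or else $0<|\Lambda|\le2v$ and $q_0\le2p_0$. Its $Q_0$-probability is therefore at most $C(t^{1+\alpha}/v+v^\alpha)$. Multiplying \eqref{eq:shift} by $v$ and summing over $v$ gives $Ct^{1+\alpha}$.

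Finally, $\varkappa\le\sum_y\|\Sigma^{1/2}\Xi_\perp^\top\varepsilon_y\|_2$. Under $Q_y$, the $y$th term is the norm of a centered Gaussian vector with second moment at most $C\sigma^2$. By \eqref{eq:scales},
\[
\int\min(q_0,q_1)\1\{\varkappa>t\}\le Ce^{-ct^2/\sigma^2}\le Ct^2.
\]
As $\alpha\le1$, all contributions are at most $Ct^{1+\alpha}$. \qed

\subsection{Proof of Proposition~\ref{prop:range}}\label{pf:range}

Replace the inactive coordinates by their normal scores, which does not change the law of $\Lambda(X)$. Then $X$ has a positive continuous density, and $\Lambda$ is locally H\"older with exponent $\gamma=\min(1,\beta)$. As $P_0\ne P_1$, it takes both signs.

Choose $x,x'$ and $v_0>0$ such that $\Lambda(x+z)<0$ and $\Lambda(x'+z)>v_0$ for all $z$ in a small ball. For $v<v_0$, the segment from $x+z$ to $x'+z$ meets $\{0<\Lambda\le v\}$ in length at least $cv^{1/\gamma}$. Fubini's theorem gives $\PP(0<|\Lambda|\le v)\ge cv^{1/\gamma}$, with $c>0$ depending on the distribution. \qed

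\subsection{Proof of Theorem~\ref{thm:gauss}}\label{pf:gauss}

Part (a) follows from \eqref{eq:level} exactly as in Section~\ref{pf:upper}, using the new bound on $D$.

In part (b), constants depend on $s,\mu,M$. We have $r^2\le C\log^2(n)\log(dn)/n$ and $\sigma^2\le C(m+1)\lambda^2$. We may assume that the asserted bound is small, so that $r$ and $\sigma$ are small and $n$ is large. Work on the events of Lemmas~\ref{lem:event} and~\ref{lem:LP}.

The bins have length of order one, so $H_\cB(f_{i|0},f_{i|1})\ge c$ for $i\in S$. Lemma~\ref{lem:event} therefore forces $T=S$. By Lemma~\ref{lem:rule} and \eqref{eq:level} at $t=1/32$, the set $\{|\Lambda|>1\}$ contributes at most $C(r^2+\sigma^2)$ to the risk.

Put $\vartheta=\mu\1_S$ and $\varrho^2=\vartheta^\top\Omega\vartheta\in[\mu^2,Ms\mu^2]$. Under $P_y$, $\Lambda$ is $\cN((y-\frac12)\varrho^2,\varrho^2)$, so its density is bounded above and below on $[-1,1]$. Given $\Lambda=v\in[-1,1]$, in either class,
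\[
X\sim\cN\big(\vartheta/2+v\vartheta/\varrho^2,\ \Sigma-\vartheta\vartheta^\top/\varrho^2\big).
\]
In particular, the inactive coordinates remain standard normal.

Fix $i\in S$ and $y$, drop these indices, and put $G=\min\{1,|\wh z-z|+|\log(\wh f/f)|\}$. We claim that
\begin{equation}\label{eq:G}
\EE[G(X_i)^2\mid\Lambda=v]\le Cr^2\log^4n.
\end{equation}
Lemma~\ref{lem:split} at $t=1/32$ gives $H(f,\wh f)\le Cr$. Hence $|\wh F^{1/2}-F^{1/2}|\le Cr$, and likewise for $1-F$. By \eqref{eq:quantile},
\[
G\le C\min\Big\{1,\frac r{\min(F,1-F)^{1/2}}\Big\}+C\big|(\wh f/f)^{1/2}-1\big|.
\]
Thus $\int G^2f\le Cr^2\log n$. If the conditional variance $1-\mu^2/\varrho^2$ of $X_i$ is at least $1/4$, then $\Lambda$ has a bounded density given $X_i$. By Bayes' formula the conditional density of $X_i$ is at most $Cf$, and \eqref{eq:G} follows.

Suppose instead that this variance is below $1/4$. Then $\EE[f(X_i)^{-2}\mid\Lambda=v]\le C$, and $X_i\notin J$ has conditional probability at most $1/n$. On each inner bin $\wh f$ is a polynomial of degree $l\le\log n$, and $f$ is within $C/n$ of such a polynomial. Expansion in Legendre polynomials gives $\sup_B|g|\le(l+1)^2h^{-1}\int_B|g|$ for polynomials $g$ of degree $l$. So $\sup_J|\wh f-f|\le Cr\log^2n$. Since $\min(F,1-F)\ge cf^2$, we get $G\le Cr\log^2(n)/f$ on $J$, and \eqref{eq:G} follows again.

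Now write $\err_y=\wh z_y-z_y$ and $\Xi=\wh\Theta-\Omega_{S\cdot}$. By \eqref{eq:ratio} and \eqref{eq:Lhat},
\begin{align*}
\wh\Lambda-\Lambda={}&-\tfrac12(\wh z_1-\wh z_0)_S^\top(\wh\Theta-I_{S\cdot})(\err_0+\err_1)-\tfrac12(\err_1-\err_0)_S^\top(\wh\Theta-I_{S\cdot})(2X-\vartheta)\\
&+\tfrac12\vartheta_S^\top\Xi(2X-\vartheta)+\sum_{i\in S}\sum_y(2y-1)\log(\wh f_{i|y}/f_{i|y}).
\end{align*}
Where all $G_{i|y}<1$, the vector $(\wh z_1-\wh z_0)_S$ is bounded. Given $\Lambda=v$, the coordinates of $(\wh\Theta-I_{S\cdot})(2X-\vartheta)$ are Gaussian with bounded means and variances, so they are at most $C\sqrt{\log n}$ outside a set of probability $1/n$. The third term has conditional second moment at most $C\tr(\Xi\Sigma\Xi^\top)$. Using \eqref{eq:G}, Lemma~\ref{lem:score} and $\|\wh\Theta\|_\infty\le M$, we obtain
\[
\EE[\min\{1,(\wh\Lambda-\Lambda)^2\}\mid\Lambda=v]\le\Psi:=C\{r^2\log^5n+(m+1)\lambda^2\}.
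\]
A mistake requires $|\wh\Lambda-\Lambda|\ge|\Lambda|$. Hence $\{|\Lambda|\le1\}$ contributes at most
\[
C\int_0^1v\min(1,\Psi/v^2)\,dv\le C\Psi\log n.
\]
This proves (b). \qed

\section{Proofs for Section~\ref{sec:NB}}\label{sec:pf3}

\subsection{Proof of Lemma~\ref{lem:event}}\label{pf:event}

Fix a level and a coordinate, and put $\ell=\log(dn^2)$. We show that the statements fail with probability at most $Ce^{-\ell}$. A union bound then finishes the proof.

\subsubsection{The likelihood estimator}

We adapt the usual likelihood ratio argument (see \cite{WS}) to the floor. Let $f$ be an active density, let $g\in\cG$, and put $\varrho=(g+a)/(f+a)$. From $\log u\le u-1$, for every real $\kappa$,
\[
\log\EE\,e^{\kappa\{\cL(g)-\cL(f)\}}\le n\int_J(f+a)\{\varrho^\kappa-1-\kappa(\varrho-1)\}.
\]
For $\kappa=1/2$ the right side is $-nH_a(f,g)^2/2$. For $\kappa=-1$ and the approximant $g^*$ in \eqref{eq:net}, it is $n\int_J(f-g^*)^2/(g^*+a)\le nNhb^2/a=N$. By Markov's inequality, with probability at least $1-2e^{-\ell}$,
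\[
-N-\ell\le\cL(g^*)-\cL(f)\le\cL(\wh g)-\cL(f)\le-nH_a(f,\wh g)^2+2\log|\cG|+2\ell.
\]
Hence $H_a(f,\wh g)\le r$.

\subsubsection{The bin masses}

For the empirical law $\wh\pi$ of $n$ draws from a law $\pi$ on $k$ points, \cite[Theorem~1.3]{Agr} gives $\EE\exp\{n\KL(\wh\pi\|\pi)/2\}\le2^{k-1}$. Take $k=N+2$ and use $H^2\le\KL$. With probability at least $1-e^{-\ell}$, we get $H(\wh\pi,\pi)^2\le2r^2$. Adding one to each count moves $\wh\pi$ by at most $2(N+2)/n\le2r^2$ in $\ell_1$, and hence in $H^2$. So $H_\cB(f_{i|y},\wh f_{i|y})\le3r$, whether or not $i$ is active. This completes (ii).

\subsubsection{The selection}

If $i\notin S$, the first inequality in \eqref{eq:select} fails by the preceding bound. For a fixed pair $(g_0,g_1)\in\cG^2$ in place of the estimators, the $U_j$ are independent and symmetric. Conditionally on their moduli, Hoeffding's inequality bounds the probability of the second inequality by $e^{-D}$. Since $|\cG|^2e^{-D}\le e^{-\ell}$, this gives (i).

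If $i\in S$, fix a pair with $H_a(f_{i|y},g_y)\le r$ for both $y$, and put $\rho^2=\int_J\psi_i^2(g_0+g_1+2a)$. Then $\rho\ge H_a(g_0,g_1)$ and $\rho^2=\int_J\psi_i(g_1-g_0)$. As $|\psi_i|\le1$, we have $\|\psi_i\sqrt{f_{i|y}+a}\|_2\le\rho+r$. The Cauchy--Schwarz inequality yields
\[
\EE U_j\ge\rho^2-2r(2\rho+r),\qquad\EE U_j^2\le4(\rho+r)^2.
\]
Suppose that $\rho\ge C_1r$ with $C_1$ large. Since $|U_j|\le2$, Bernstein's inequality gives $\sum U_j\ge n\rho^2/4$ and $\sum U_j^2\le10n\rho^2$, except with probability $2e^{-cn\rho^2}\le2e^{-D}$. The second inequality in \eqref{eq:select} then holds.

After a union bound over the pairs, $i\notin T$ therefore implies $H_a(\wh g_{i|0},\wh g_{i|1})\le C_1r$. It also implies $H_\cB(\wh f_{i|0},\wh f_{i|1})\le6r$. The triangle inequality and (ii) give (iii). \qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{pf:split}

On $J$, let $\wt f=g$ where $\max(f,g)\le a$, and $\wt f=f$ elsewhere. For an inner bin put
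\[
r_B^2=\int_B\big(\sqrt{f+a}-\sqrt{g+a}\big)^2,\qquad\epsilon_B=\int_B|f-\wt f|.
\]
We have $\sqrt{f+a}+\sqrt{g+a}\le\{8\max(f,g,a)\}^{1/2}$. Using this on the two regions gives
\begin{equation}\label{eq:bins}
\int_B\big(\wt f^{1/2}-g^{1/2}\big)^2\le8r_B^2,\qquad\epsilon_B\le\sqrt{8ah}\,r_B\le\frac{Cr_B}{t\sqrt n}.
\end{equation}

On an outer bin, let $u_B$ be a probability density of which $f'$ is a multiple. Set $\bar f=F(B)u_B$ on the outer bins and on the inner bins with $\epsilon_B\ge F(B)/2$. On each remaining bin, let $\bar f$ be $\wt f$ rescaled to have mass $F(B)$. Then $\bar F(B)=F(B)$ for every bin, and $\int_B|f-\bar f|\le4\epsilon_B$ for every inner bin.

In a Hilbert space, $\big\|x/\|x\|-u\big\|\le2\|x-\kappa u\|/\|x\|$ for a unit vector $u$ and $\kappa\ge0$. On a rescaled bin, apply this to $x=\wt f^{1/2}$ and $\kappa u=g^{1/2}$, noting that $\|x\|^2\ge F(B)/2$. By \eqref{eq:bins},
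\[
\int_B\big(\bar f^{1/2}-(F(B)u_B)^{1/2}\big)^2\le64r_B^2.
\]
On the other bins the left side is zero. Therefore $H(\bar f,f')\le8H_a(f,g)+H_\cB(f,f')\le Cr$.

By \eqref{eq:bins} and the Cauchy--Schwarz inequality, $\sum_B\epsilon_B\le C\sqrt{ND}/(nt)$. This bounds $\|f-\bar f\|_1$ as asserted, since the outer bins contribute at most $2F(J^c)$.

The functions $F$ and $\bar F$ agree at the endpoints of the bins. So $|F-\bar F|\le\bar\epsilon:=C\sqrt D/(nt)$ on $J$. By \eqref{eq:quantile}, the part over $J$ of the remaining integral is at most
\[
\int_0^1\min\Big\{1,\frac{C\bar\epsilon}{\min(u,1-u)}\Big\}\,du\le C\bar\epsilon\log n\le\frac{CD}{nt},
\]
because $\bar\epsilon\ge1/n$ and $D\ge\log^2n$. The part over $J^c$ is at most $F(J^c)$. \qed

\section{Proofs for Section~\ref{sec:cop}}\label{sec:pf4}

\subsection{Proof of Lemma~\ref{lem:rule}}\label{pf:rule}

Let $A_{y,t}=(|p_y-\wh p_{y,t}|-tp_y)_+$ and $A_t=A_{0,t}+A_{1,t}$. Consider a mistake at a point with $|\Lambda|>20t$, and suppose by symmetry that $p_0>p_1$. At any level $t'$, the inequality $\wh\Lambda_{t'}\ge v$ implies
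\[
(1+t')p_1+A_{1,t'}\ge e^v\{(1-t')p_0-A_{0,t'}\}.
\]

If $|\wh\Lambda_{t'}|>3t'$ for some $t'\ge t$, then the decision is made at the largest such level, and there $\wh\Lambda_{t'}>3t'$. Take $v=3t'$. Since $1+t'\le e^{3t'}(1-t')$ and $e^{3t'}\le3$, we get $p_0-p_1\le3A_{t'}$.

Otherwise $\wh\Lambda_t\ge-3t$, which gives $p_0-p_1\le4t(p_0+p_1)+A_t$. But $(p_0-p_1)/(p_0+p_1)\ge\tanh(10t)\ge8t$, so $p_0-p_1\le2A_t$. Integration completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}\label{pf:stable}

Let $\bar p$ have the same copula and the marginals $\bar f_i=(f_i+g_i)/2$. For $X\sim p$, put $Z_i=\Phi^{-1}(F_i(X_i))$ and $W_i=\Phi^{-1}(\bar F_i(X_i))-Z_i$. Almost surely, $Z_i+W_i$ is a nondecreasing function of $Z_i$.

Talagrand's inequality \cite{Tal} states that the squared quadratic Wasserstein distance from a law to $\cN(0,1)$ is at most twice their Kullback--Leibler divergence. The monotone coupling is optimal, so $\EE W_i^2\le2\KL(f_i\|\bar f_i)$. By \eqref{eq:density},
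\[
\KL(p\|\bar p)=\sum_i\KL(f_i\|\bar f_i)+\EE\,W^\top(\Omega-I)Z+\tfrac12\EE\,W^\top(\Omega-I)W.
\]
The covariance of $[(\Omega-I)Z]_i$ and $Z_i$ is $1-\Sigma_{ii}=0$. These variables are thus independent, and the middle term vanishes. Hence
\[
H(p,\bar p)^2\le\KL(p\|\bar p)\le M\sum_i\KL(f_i\|\bar f_i)\le M\sum_i\int\frac{(f_i-g_i)^2}{2(f_i+g_i)}\le M\sum_iH(f_i,g_i)^2.
\]
The same holds for $q$, and \eqref{eq:stabH} follows.

For \eqref{eq:stabTV}, change one marginal at a time. Given that the $i$th score equals $z$, the other scores are Gaussian with mean $z\Sigma_{-i,i}$ and precision matrix $\Omega_{-i,-i}$. The identity $\Omega\Sigma=I$ gives $\Sigma_{i,-i}\Omega_{-i,-i}\Sigma_{-i,i}=\Omega_{ii}-1\le M$. So the conditional laws for two values $z,z'$ are within $\min(2,\sqrt M|z-z'|)$ in $L_1$. Integrate against $f_i$ and add $\|f_i-g_i\|_1$. \qed

\subsection{Proof of Lemma~\ref{lem:score}}\label{pf:score}

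The variable $z_{j|0}(X_j)$ and the $n$ scores from the score sample are independent standard normal variables, and $\wh z_{j|0}(X_j)$ is the conditional mean of the first given its rank. Hence $\EE\err_j=0$ and $\EE\err_j^2=(n+1)^{-1}\sum_k\operatorname{Var}Z_{(k)}$.

By \eqref{eq:quantile}, $Z_{(k)}$ is a Lipschitz function of the logit of a $\mathrm{Beta}(k,n+2-k)$ variable. This logit is a difference of logarithms of independent gamma variables, and its variance is at most $2/k+2/(n+2-k)$. Summing gives the first claim.

Each $\err_j$ is the same centered function of the $j$th coordinates of $n+1$ independent Gaussian vectors with covariance $\Sigma$. Its Hermite expansion gives $\EE\err_j\err_l=\sum_{k\ge1}c_k\Sigma_{jl}^k$, with $c_k\ge0$ and $\sum c_k=\EE\err_j^2$. By Schur's inequality, every entrywise power of $\Sigma$ has operator norm at most $M$. The second claim follows. \qed

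\subsection{Proof of Lemma~\ref{lem:tilt}}\label{pf:tilt}

The set $\{\zeta^\top\Gamma\zeta>1\}$ contributes at most its $Q_y$-probability, which Markov's inequality bounds by the first term. On its complement, put $\xi'=-\varepsilon_y^\top\zeta$. Since $\xi_y+\xi'$ lies between $2\xi_y$ and $2\xi'$,
\[
(|e^{\xi_y+\xi'}-1|-v/3)_+\le\frac Cv(e^{2\xi'}-1)^2+(e^{2|\xi_y|}-1-v/6)_+.
\]
Given $X_{T^c}$, the variable $\xi'$ is centered Gaussian with variance $\zeta^\top\Gamma\zeta\le1$. So the conditional mean of $(e^{2\xi'}-1)^2$ is at most $C\zeta^\top\Gamma\zeta$. Integrating the last term by parts and using $\frac12\log(1+v/6)\ge v/20$ proves the first claim.

Under $Q_y$, the variable $\xi_y$ is a centered Gaussian polynomial of degree two. Its variance is
\[
\EE(\Xi z^\circ)^\top\Gamma(\Xi z^\circ)+\tfrac12\tr\{(\Xi_{TT}\Gamma)^2\}
\le\|\Gamma\|_\op\big(\EE\|\Xi z^\circ\|_2^2+\EE\|\Xi_{TT}\varepsilon_y\|_2^2\big)=\|\Gamma\|_\op\tr(\Xi\Sigma\Xi^\top).
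\]
Such a polynomial with variance at most $C\sigma^2$ satisfies $Q_y(|\xi_y|>u)\le Ce^{-cu/\sigma}$; see \cite[Chapter~6]{Jan}. This gives the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:LP}}\label{pf:LP}

Hoeffding's inequality for $U$-statistics \cite{Hoe} gives $\PP(|\wh\tau_{jl}-\tau_{jl}|>u)\le2e^{-nu^2/6}$. So with probability at least $1-1/n$,
\begin{equation}\label{eq:max}
\|\wh\Sigma-\Sigma\|_{\max}\le\tfrac\pi2\|\wh\tau-\tau\|_{\max}\le6\lambda.
\end{equation}
On this event $\Omega_{T\cdot}$ is feasible and $\|\Xi\Sigma\|_{\max}\le12M\lambda$. Therefore $\tr(\Xi\Sigma\Xi^\top)\le12M\lambda|\Xi|_1$.

The constraint on the rows gives $|\Xi|_1\le2Ms$. Also $|\wh\Theta|_1\le|\Omega_{T\cdot}|_1$, and $\Omega_{T\cdot}$ has at most $s+m$ nonzero entries. It follows that
\[
|\Xi|_1\le2(s+m)^{1/2}\|\Xi\|_F\le2\{M(s+m)\tr(\Xi\Sigma\Xi^\top)\}^{1/2}.
\]
The two bounds on $|\Xi|_1$ give the two terms of the minimum. \qed

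\subsection{Proof of Lemma~\ref{lem:calib}}\label{pf:calib}

\subsubsection{Concentration of $\wh\Sigma$}

This step follows \cite{BK,WZ}; we include the argument for completeness. Let $\mathsf L=\frac\pi2\cos(\frac\pi2\tau)\circ(\wh\tau-\tau)$. On the event \eqref{eq:max}, $\|\wh\Sigma-\Sigma-\mathsf L\|_{\max}\le C\lambda^2$.

Write $Z\sim\cN(0,\Sigma)$ as $Z'+M^{-1/2}Z''$, with $Z''$ an independent standard Gaussian vector. Given $Z'$, the signs of $Z$ are independent, with means $2\Phi(\sqrt MZ'_j)-1$. Hoeffding's lemma and Gaussian concentration for Lipschitz functions show that $u^\top\sgn(Z)$ has sub-Gaussian norm at most $C\|u\|_2$.

Next, $\cos(\frac\pi2\tau_{jl})=(1-\Sigma_{jl}^2)^{1/2}=1-A_{jl}$. Here $A$ is a convex combination of entrywise powers of $\Sigma$, so it is a correlation matrix. With $\mathsf s=\sgn(Z)$ and an independent $g\sim\cN(0,A)$, the kernel of the $U$-statistic $u^\top\mathsf Lv$ is distributed, before centering, as $\pi/2$ times
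\[
(u^\top\mathsf s)(v^\top\mathsf s)-\EE_g\big[\{(u\circ g)^\top\mathsf s\}\{(v\circ g)^\top\mathsf s\}\big].
\]
Its sub-exponential norm is at most $C\|u\|_2\|v\|_2$. Hoeffding's representation of a $U$-statistic as an average of means of independent terms, with Bernstein's inequality, gives
\[
\PP\big(|u^\top\mathsf Lv|>C\sqrt{\ell/n}\big)\le2e^{-\ell}
\]
for unit vectors $u,v$ and $1\le\ell\le n$.

Put $k=s+m$. Use nets of constant mesh and union bounds for $\mathsf L$, and bound the remainder by $C\lambda^2\|u\|_1\|v\|_1$. Each of the following then holds with probability at least $1-C/n$.
\begin{enumerate}
\item[(a)] $\|\Omega_{S\cdot}(\wh\Sigma-\Sigma)\|_{\max}\le C\lambda$.
\item[(b)] $|u^\top(\wh\Sigma-\Sigma)u|\le C\sigma$ for all unit vectors with at most $2k$ nonzero entries.
\item[(c)] For a fixed subspace of dimension at most $2s$ that is supported on $2k$ coordinates, $|u^\top(\wh\Sigma-\Sigma)v|\le C(\sqrt s\lambda+\sigma^2)$ for all its unit vectors.
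\end{enumerate}

\subsubsection{The estimator}

Let $\wt\Theta$ minimize $\frac12\tr(\Theta\wh\Sigma\Theta^\top)-\tr\Theta_{TT}$ over the $T\times d$ matrices with at most $k$ nonzero entries and operator norm at most $M$. Since $T\subset S$, the matrix $\Omega_{T\cdot}$ is admissible. For $\Xi=\wt\Theta-\Omega_{T\cdot}$, statements (a) and (b) give
\[
\frac{\|\Xi\|_F^2}{4M}\le\frac12\tr(\Xi\wh\Sigma\Xi^\top)\le C\lambda|\Xi|_1\le C\sigma\|\Xi\|_F.
\]
Thus $\|\Xi\|_F\le C\sigma$.

Let $\cV$ be spanned by the rows of $\wt\Theta$ and the coordinate vectors indexed by $T$. By the minimizing property of projections, $\|\Omega^\cV-\Omega_{T\cdot}\|_F\le C\sigma$. If the columns of $\Pi$ form an orthonormal basis of $\cV$, then
\[
\Omega^\cV=I_{T\cdot}\Pi(\Pi^\top\Sigma\Pi)^{-1}\Pi^\top.
\]
This shows that $\Omega^\cV_{TT}$ is symmetric.

Let $\check\Theta$ be given by the same formula, with $\Sigma$ replaced by its Kendall estimate from the calibration sample. That sample is independent of $\cV$. By (c), $\|\check\Theta-\Omega^\cV\|_\op\le\nu/2$ for a suitable constant in $\nu$.

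Finally, let $\wh\Theta$ be the matrix nearest to $\wt\Theta$ in Frobenius norm among those with a symmetric $T\times T$ block that lie within $\nu/2$ of $\check\Theta$ in operator norm. On the exceptional event where this is undefined, take $I_{T\cdot}$. As $\Omega^\cV$ is admissible, $\|\wh\Theta-\wt\Theta\|_F\le C\sigma$ and $\|\wh\Theta-\Omega^\cV\|_\op\le\nu$. \qed

\appendix

\section{Construction of the sets $\cG$}\label{app}

\subsection{The H\"older tuning}

This is the classical construction of \cite{KT}. Here $b=1/(nht)\ge ch^\beta$. Let $l$ be as in Assumption~\ref{ass:smooth} and let $\kappa$ be a large integer constant. Divide each inner bin into $\kappa$ equal cells, and extend the grid of endpoints by $l$ further nodes.

Round the values of $f$ at the nodes to multiples of $b/\kappa$. The rounded values lie in $[0,L+b]$, and their differences of order $l+1$ are bounded by $Cb$. On each cell, interpolate the $l+1$ consecutive values that start at its left endpoint. The error is at most $C\{(h/\kappa)^\beta+b/\kappa\}\le b/2$. The maximum of the interpolant and $b/2$ is positive and within $b$ of $f$.

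Let $\cG$ consist of the functions obtained in this way from all sequences obeying the two constraints. Each value after the first $l+1$ has at most $C$ possibilities, so $\log|\cG|\le C(N+\log n)$. Since $N\ge n^{1/(2\beta+2)}$, this proves \eqref{eq:D}. The criterion $\cL$ is a sum of terms that each depend on $l+1$ consecutive values. It can therefore be maximized by dynamic programming over polynomially many states.

\subsection{The analytic tuning}

Here $h\le1/(eL)$ and $b\ge eL/n$. Put $l=\lceil\log n\rceil$. On a bin with left endpoint $x_B$, the Taylor polynomial of degree $l-1$ approximates $f$ within $Le^{-l}\le b/e$. Its coefficients in the variable $(x-x_B)/h$ are bounded by $L$. Round them to multiples of $b/(10l)$ and add $b/2$ to the polynomial. The result is positive and within $b$ of $f$.

Let $\cG$ consist of all positive piecewise polynomials of this form. Then $\log|\cG|\le CN\log^2n$.

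\end{document}
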